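\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{singerthm}{Singer's Theorem in $n$ variables}
\numberwithin{equation}{section}

\newcommand{\Kb}{\overline{K}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{tr.deg}

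\begin{document}
\title[First integrals beyond the Liouvillian case]{First integrals beyond the Liouvillian case:\\ Picard-Vessiot extensions and logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of first-order differential equations with a Liouvillian first integral has one in a single Picard-Vessiot extension (Kumbhakar, Sahu and Srinivasan, arXiv:2610.08623). We determine what remains true for arbitrary first integrals, and for several first integrals at once. A system has a first integral of differential type at most $\tau$ if and only if it is tangent to an algebraic foliation of codimension between $1$ and $\tau$, or has a first integral in the Picard-Vessiot extension of a linear system of bounded order with algebraic coefficients. We find the optimal bound on the order in every dimension. Next, any $r$ independent first integrals of finite transcendence degree can be replaced by $r$ independent ones of the form $u+\sum c_j\log p_j$, with all $u,c_j,p_j$ in one Picard-Vessiot extension. An example shows that the logarithms are necessary. Finally, the conclusion of Singer's theorem persists when abelian functions and inverses of abelian integrals are allowed along with the Liouvillian operations. Non-autonomous systems are included throughout.
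\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}

Fix a differential field $(k,{}')$ of characteristic zero whose field of constants $C$ is algebraically closed, and a system
\begin{equation}\label{S}\tag{S}
y_i'=f_i(y_1,\dots,y_n),\qquad f_i\in K:=k(y_1,\dots,y_n),\qquad 1\le i\le n .
\end{equation}
Our notation is that of \cite{KSS26}. Thus $\delta_i=\partial/\partial y_i$ for $i\geq1$, the derivation $\delta_0$ extends $'$ and kills the $y_i$, and
\[
\Delta:=\{\delta_0,\dots,\delta_n\},\qquad D:=\delta_0+f_1\delta_1+\dots+f_n\delta_n .
\]
In the \emph{autonomous} case $k=C$, the derivation $\delta_0$ is left out. We assume that $D\ne0$ and that $q:=|\Delta|-1$ is positive. The algebraic closure of $K$ is denoted by $\Kb$.

A \emph{first integral} of \eqref{S} is an element $e$ of some $\Delta$-field extension of $K$, possibly with new constants, such that $De=0$ and the gradient $(\delta e)_{\delta\in\Delta}$ is nonzero. Elements of such an extension are \emph{independent} if their gradients are linearly independent over it. A first integral is \emph{Liouvillian} if it is reached from $K$ by adjoining algebraic elements, integrals and exponentials of integrals, without new constants. The basic result on these is the following.

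\begin{singerthm}
If \eqref{S} has a Liouvillian first integral, then it has a Liouvillian first integral $e$ such that, for some finite algebraic extension $\widetilde K$ of $K$,
\begin{equation}\label{singerform}
\frac{\delta_ie}{\delta_je}\in\widetilde K\quad\text{and}\quad\frac{\delta_i\delta_je}{\delta_je}\in\widetilde K\qquad\text{whenever }\delta_je\neq0 .
\end{equation}
For $q=1$ this holds with $\widetilde K=K$.
\end{singerthm}

The planar case is due to Singer \cite{Sin92}, and Casale \cite{Cas11} studied the question by means of the Malgrange pseudogroup. Aziz, Christopher, Pantazi and Walcher \cite{ACPW25} proved the statement for autonomous systems. The version above is the main theorem of Kumbhakar, Sahu and Srinivasan \cite[Theorem B]{KSS26}, whose proof moves the first integral from a tower of Liouvillian Picard-Vessiot extensions into a single one. Beyond the Liouvillian case, Casale \cite{Cas06} showed that a foliation of codimension one with a first integral in a strongly normal extension is transversely projective. In higher dimension, parallelisms and transitive pseudogroups of finite dimension are related to Picard-Vessiot theory in \cite{BC17,ABC26}.

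In this article we put no restriction on the extension containing the first integral. Let $\Theta_j$ be the set of monomials of degree at most $j$ in $\Delta$. Following Kolchin \cite[Chapter II]{Kol73}, the \emph{type} of $e$ is the least integer $\tau\geq0$ with
\[
\trdeg\big(K(\Theta_je)\,|\,K\big)=O(j^\tau).
\]
Type zero means that the $\Delta$-field $K\langle e\rangle$ has finite transcendence degree over $K$. This covers all towers of Picard-Vessiot or strongly normal extensions, as well as expressions in modular functions or Painlev\'e transcendents. At the other end, every first integral has type at most $q$. Its type is smaller as soon as it satisfies one algebraic partial differential equation over $K$ that does not follow from $De=0$.

A \emph{foliation} will mean a $\Kb$-subspace $\cD$ of $\Kb\Delta$ closed under brackets, and \eqref{S} is \emph{tangent} to $\cD$ if $D\in\cD$. The \emph{order} of a linear system $\delta_iY=A_iY$ is the size of the matrices $A_i$. Put $\nu(q):=q+1$ for $q\le4$. For $q\ge5$, let $\nu(q)$ be the largest among $q+2$ and the numbers $m$ for which $c\le q$ in the list
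\begin{equation}\label{list}
(c,m)=(15,26),\ (16,27),\ (27,56),\ (57,248),\ (248,496).
\end{equation}
In particular, $\nu(q)=q+2$ for $q\geq494$.

\begin{maintheorem}\label{thmA}
Let $\tau\ge0$. The system \eqref{S} has a first integral of type at most $\tau$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item It is tangent to a foliation of codimension $c$, where $1\le c\le\tau$.
\item It has a first integral in the Picard-Vessiot extension of an integrable linear system of order at most $\nu(q)$ over a finite algebraic extension of $K$.
\end{enumerate}
For no $q\ge1$ can $\nu(q)$ be replaced by a smaller number.
\end{maintheorem}

The case $\tau=q-1$ is a transcendence statement. Suppose that (ii) fails and that no foliation lies strictly between $\Kb D$ and $\Kb\Delta$. Then no first integral of \eqref{S} satisfies any algebraic partial differential equation over $K$ other than the consequences of $De=0$.

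Like Singer's theorem, Theorem~\ref{thmA} produces one first integral. One would like to replace $r$ independent first integrals of type zero by $r$ independent ones in a single Picard-Vessiot extension. This is false, but logarithms are all that is missing. The resulting shape is the one found by Prelle and Singer \cite{PS83} for elementary first integrals, with a Picard-Vessiot extension in place of an algebraic one.

\begin{maintheorem}\label{thmB}
Suppose that \eqref{S} has $r$ independent first integrals of type zero. Then there are a Picard-Vessiot extension $E$ of $K$ and $r$ independent first integrals
\begin{equation}\label{logform}
w_i=u_i+\sum_jc_{ij}\log p_j,\qquad 1\le i\le r,
\end{equation}
where $u_i\in E$, $p_j\in E^*$, $c_{ij}\in E\cap\Kb$ and $Dc_{ij}=0$. In general the logarithms cannot be omitted, already for $r=q=3$.
\end{maintheorem}

Taking $r$ maximal, we see that every first integral of type zero is dependent on $w_1,\dots,w_r$. So two successive Picard-Vessiot extensions capture all of them up to dependence, and one does not.

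Our last result contains Singer's theorem. In Section~\ref{sec-singer} we define \emph{quadrature extensions} of $K$. They include every field obtained by successively adjoining algebraic elements, integrals, exponentials of integrals, values of abelian functions, and values of inverses of abelian integrals.

\begin{maintheorem}\label{thmC}
If \eqref{S} has a first integral in a quadrature extension of $K$, then it has a Liouvillian first integral satisfying \eqref{singerform}, with $\widetilde K=K$ when $q=1$.
\end{maintheorem}

All three theorems come from one Lie algebra attached to a family of first integrals. Its construction is an algebraic analogue of Molino's structure theory for transversely parallelisable foliations \cite{Mol88}, and it plays the part of the transverse Galois algebra of Malgrange and Umemura \cite{Mal01,Ume96}. The comparison of Kolchin's type with the growth of a pseudogroup, and the link between quadratures and solvable pseudogroups, appear in the work of Casale \cite{Cas09a,Cas09b}. No result from these theories is assumed here. Sections~\ref{sec-type} and~\ref{sec-zero} prove the positive statements, and Section~\ref{sec-sharp} gives the examples showing that Theorems~\ref{thmA} and~\ref{thmB} are sharp.

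\section{Differential forms and Lie algebras}\label{prelim}

This section collects the tools we need. All fields have characteristic zero. For a set $\cD$ of derivations of a field $L$, let $C(L,\cD)$ be the subfield killed by $\cD$. It is algebraically closed in $L$.

\subsection{Constants and specialisations}

\begin{lemma}\label{constants}
Let $V$ be an $L$-vector space with additive operators $\nabla_v$, $v\in\cD$, such that $\nabla_v(ax)=v(a)x+a\nabla_vx$. Vectors that are killed by every $\nabla_v$ and are linearly independent over $C(L,\cD)$ are linearly independent over $L$. In particular, a $\cD$-stable subfield $P\subseteq L$ and $C(L,\cD)$ are linearly disjoint over $C(P,\cD)$.
\end{lemma}

\begin{proof}
Apply the $\nabla_v$ to a shortest relation with one coefficient equal to $1$. For the last assertion, regard $L$ as a vector space over $P$.
\end{proof}

\begin{lemma}\label{special}
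Let $P,Q\subseteq L$ be fields, linearly disjoint over $Q_0$, with $Q_0$ and $Q$ algebraically closed. Let $A_0\subseteq P$ be a finitely generated $Q_0$-algebra, and let $A\subseteq L$ be a finitely generated $Q$-algebra containing $A_0$. Then there is a $Q$-homomorphism $s\colon A\to Q$ with $s(A_0)\subseteq Q_0$.
\end{lemma}

\begin{proof}
The map $A_0\otimes_{Q_0}Q\to A$ is injective. By Chevalley's theorem, the image of the corresponding morphism of $Q$-varieties contains a dense open set. This set contains a $Q_0$-point of $\operatorname{Spec}A_0$, because such points are dense.
\end{proof}

\subsection{Differential forms}
Let $A$ be a $k$-algebra. In the autonomous case put $\Omega_A:=\Omega_{A/C}$. Otherwise, let $\Omega_A$ be the quotient of $\Omega_{A/C}\oplus A\,dy_0$ by the relations $da=a'\,dy_0$ for $a\in k$, where $dy_0$ is a symbol declared to be closed. The exterior algebra $\Omega^\bullet_A$ is a differential graded algebra. It is functorial in $A$ and commutes with directed unions. Hence finitely many forms over a field $L$, and finitely many identities between them, lift to any sufficiently large subalgebra $A$, where Lemma~\ref{special} can be applied to them. If $L\supseteq K$ is a field, the $dy_i$ and the differentials of a transcendence basis of $L$ over $K$ form a basis of $\Omega_L$.

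Let $L$ be a $\Delta$-field extension of $K$. Each $v=\sum v_i\delta_i\in L\Delta$ pairs with $\Omega_L$ by $da(v)=va$ and $dy_i(v)=v_i$. The contraction $\iota_v$ and the Lie derivative $\cL_v=\iota_vd+d\iota_v$ satisfy the usual rules $[\cL_v,\iota_w]=\iota_{[v,w]}$ and $[\cL_v,\cL_w]=\cL_{[v,w]}$. We have
\[
\Omega_L=L\Omega_K\oplus\cC_L,\qquad \cC_L:=\{\eta:\eta(\delta)=0\text{ for all }\delta\in\Delta\}\cong\Omega_{L/K}.
\]
Accordingly $da=d_Ha+d_Va$, where $d_Ha=\sum\delta_i(a)\,dy_i$. For $\eta\in\cC_L$, the form $\cL_v\eta=\iota_vd\eta$ lies in $\cC_L$ and is $L$-linear in $v$. Moreover,
\begin{equation}\label{LdV}
\cL_v\,d_Va=d_V(va)\qquad\text{if the coefficients of $v$ are algebraic over }K .
\end{equation}
This is immediate for $v\in\Delta$, and follows in general by linearity. By the criterion of Frobenius, $\cD\subseteq\Kb\Delta$ is a foliation exactly when its annihilator $\cD^\perp\subseteq\Omega_{\Kb}$ generates an ideal stable under $d$.

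\subsection{Linear systems and algebraic groups}
A $1$-form $\omega$ with values in a Lie algebra over $C$ is \emph{flat} if $d\omega=\frac12[\omega,\omega]$. For matrices this reads $d\omega=\omega\wedge\omega$. A matrix $\omega=\sum A_i\,dy_i$ over $\Kb$ is flat if and only if the system $\delta_iY=A_iY$ is integrable, and a fundamental matrix $Z$ then satisfies $vZ=\omega(v)Z$ for every linear combination $v$ of the $\delta_i$.

We take Picard-Vessiot extensions inside Magid's complete Picard-Vessiot closure $K_\infty\supseteq\Kb$. This field has constants $C$, and every integrable system over it has a fundamental matrix in it \cite[Theorem 2.2]{KSS26}. The Picard-Vessiot ring of a Picard-Vessiot extension is the union of its $\Delta$-stable subspaces of finite dimension over the base field. Any finite-dimensional $\Delta$-stable $K$-subspace of $K_\infty$ lies in a Picard-Vessiot extension of $K$. For these two facts see \cite[Theorem 2.1 and Proposition 4.2]{KSS26}.

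Let $\fh$ be a Lie subalgebra of $\gl_N$ over an algebraically closed field. Its \emph{hull} is the smallest algebraic subgroup $H$ of $\GL_N$ with $\fh\subseteq\Lie H$. The hull is connected, and by a theorem of Chevalley \cite[\S7]{Bor91},
\begin{equation}\label{hull}
\Lie\,[H,H]=[\Lie H,\Lie H]=[\fh,\fh].
\end{equation}

\subsection{Primitive Lie algebras}
A \emph{linearly compact} Lie algebra is the dual of a vector space, with its weak topology and a continuous bracket. For an open subalgebra $\fp$ of such an algebra $\fa$, put
\[
\fp_0:=\fp,\qquad\fp_{j+1}:=\{x\in\fp_j:[x,\fa]\subseteq\fp_j\}.
\]
Then $\fp_\infty:=\bigcap\fp_j$ is the largest ideal of $\fa$ in $\fp$. The pair $(\fa,\fp)$ is \emph{primitive} if $\fp$ is a maximal proper subalgebra and $\fp_\infty=0$. Its \emph{codimension} is $\dim\fa/\fp$.

\begin{theorem}[Cartan; see {\cite{Gui70}}]\label{cartan}
Let $(\fa,\fp)$ be an infinite-dimensional primitive pair of codimension $c$ over an algebraically closed field. Then $\fa$ is the algebra of all formal vector fields in $c$ variables, of those preserving a volume form $(c\geq2)$ or a symplectic form, exactly or up to a constant factor, or of those preserving a contact structure. The subalgebra $\fp$ consists of the fields vanishing at the origin. In particular, $\dim\fa/\fp_j$ grows like $j^c$.
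\end{theorem}

The three cases in the next proof are those of Morozov's classical description of the finite-dimensional primitive pairs.

\begin{proposition}\label{finite-prim}
Let $(\fa,\fp)$ be a finite-dimensional primitive pair of codimension $c$ over $C$. There are an embedding $\fa\subseteq\gl_m$ with $m\le\nu(c)$ and an algebraic subgroup $P\subseteq\GL_m$ whose Lie algebra contains $\fp$ but not $\fa$. If $c=1$, one can take $m=2$ and $P$ a Borel subgroup. If $\fa$ is solvable, then $c=1$, $\fa$ consists of matrices $\left(\begin{smallmatrix}*&*\\0&0\end{smallmatrix}\right)$, and $\fp$ consists of the diagonal matrices in $\fa$.
\end{proposition}

\begin{proof}
Every nonzero ideal $V$ satisfies $V+\fp=\fa$.

\emph{Case} 1: $\fa$ is not semisimple. Let $V$ be a minimal nonzero abelian ideal. The centraliser of $V$ in $\fp$ is an ideal of $\fa$, so it is zero. Hence $\fa=V\rtimes\fp$, with $\fp$ acting faithfully and irreducibly on $V$. Use the affine representation, of dimension $c+1$, and $P=\GL(V)$. If $\fa$ is solvable, Lie's theorem gives $c=1$.

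In the other two cases $\fa=[\fa,\fa]$. By \eqref{hull}, the hull of $\fp$ in any faithful representation can then serve as $P$.

\emph{Case} 2: $\fa$ is simple. The subalgebras of codimension $c$ form a projective variety, so one of them is normalised by a Borel subgroup. Its normaliser is a proper parabolic subalgebra of codimension at most $c$. The least codimension $c_0$ of a proper parabolic subalgebra and the least dimension $m_0$ of a faithful representation are as follows.
\[
\begin{array}{c|cccccccc}
 &\mathfrak{sl}_l&\mathfrak{sp}_{2l}&\mathfrak{so}_l\ (l\ge7)&G_2&F_4&E_6&E_7&E_8\\ \hline
c_0&l-1&2l-1&l-2&5&15&16&27&57\\
m_0&l&2l&l&7&26&27&56&248
\end{array}
\]
In each column $m_0\le\nu(c_0)\le\nu(c)$.

\emph{Case} 3: $\fa=\fa_1\oplus\fa_2$ is semisimple, with $\fa_1$ simple and $\fa_2\ne0$. Each $\fp\cap\fa_i$ is normalised by $\fp+\fa_{3-i}=\fa$, so it is zero. Thus $\fa_1\cong\fp\cong\fa_2$ has dimension $c$, and $\fa$ has a faithful representation of dimension $2m_0(\fa_1)$. This is at most $c+1$, except for $E_8$, where $c=248$ and $2m_0=496$.

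If $c=1$, then $\fa$ is $\mathfrak{sl}_2$ or is as in Case 1. In both situations $\fp$ stabilises a line in $C^2$ that $\fa$ does not, and we take for $P$ the stabiliser of this line.
\end{proof}

\section{First integrals of arbitrary type}\label{sec-type}

We begin by adding conjugates to a set of first integrals until their gradients span a space defined over $\Kb$.

\begin{lemma}\label{copies}
Let $M$ be a $\Delta$-field extension of $\Kb$ and $T\subset M$ a nonempty set of first integrals. Let $M_l$ be the field of fractions of the $l$-th tensor power of $M$ over $\Kb$. For large $l$ there are a foliation $\cD\ni D$ killing $T$, of codimension $r\geq1$ say, and independent elements $e_1,\dots,e_r\in M_l$ that are copies of elements of $T$.
\end{lemma}

\begin{proof}
Let $N_l$ be the $M_l$-span of the forms $d_He$, where $e$ runs over the copies of elements of $T$. Choose $l$ so that $r=\dim N_l$ is maximal. The two copies of $N_l$ have the same span over $M_{2l}$. Hence each coefficient $a$ of the reduced echelon basis of $N_l$ satisfies $a\otimes1=1\otimes a$, and lies in $\Kb$. So the derivations in $\Kb\Delta$ killing $T$ form a subspace of codimension $r$. It contains $D$ and is closed under brackets.
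\end{proof}

For the rest of this section and the next, $\cD\ni D$ is a foliation of codimension $r\ge1$, and $e_1,\dots,e_r$ are independent elements killed by $\cD$. Let $L$ be the algebraic closure of $\Kb\langle e_1,\dots,e_r\rangle$, and put
\[
L_j:=\Kb(\Theta_je_1,\dots,\Theta_je_r),\qquad F:=C(L,\cD),\qquad K_0:=C(\Kb,\cD).
\]
The fields $F$ and $K_0$ are algebraically closed. By Lemma~\ref{constants}, $F$ is linearly disjoint from $\Kb$ over $K_0$, and from $k$ over $C$. Consider the $F$-space of \emph{basic forms}
\[
\cB:=\{\eta\in\Omega_L:\iota_v\eta=0\text{ and }\cL_v\eta=0\text{ for all }v\in\cD\}.
\]
It contains $\cB_0:=F\,dF$, which is isomorphic to $\Omega_{F/C}$ by the second disjointness. Let $\cH$ be the $F$-span of $d_He_1,\dots,d_He_r$. Then $L\cH=L\cD^\perp$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item $\cH\subseteq\cB$, and $L\otimes_F\cB$ is the annihilator of $\cD$ in $\Omega_L$.
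\item $d\cB\subseteq\Lambda_F^2\cB$ and $d\cH\subseteq\cH\wedge\cB$.
\item There are subspaces $U_0\subseteq U_1\subseteq\cdots$ of $\cB/\cB_0$ such that $U_0$ is the image of $\cH$, $\dim_FU_j\le\trdeg(L_j|\Kb)$, and $dU_j\subseteq\Lambda^2U_{j+1}$ in $\Lambda^2(\cB/\cB_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $r$ elements of $\Delta$ spanning a complement of $\cD$. In their $L_1$-span choose $\xi_1,\dots,\xi_r$ such that $(\xi_ae_i)$ is the identity matrix. The brackets $[\xi_a,\xi_b]$, and $[v,\xi_a]$ for $v\in\cD$, kill all the $e_i$. So the former vanish and the latter lie in $L\cD$. For $\alpha\in\mathbb N^r$ put
\[
\eta_{i,\alpha}:=\cL_{\xi_1}^{\alpha_1}\cdots\cL_{\xi_r}^{\alpha_r}\,d_Ve_i\in\cC_L .
\]
By \eqref{LdV} the form $d_Ve_i$ is basic, and hence so is $d_He_i=de_i-d_Ve_i$. If $\eta\in\cC_L$ is basic, then $\cL_v\cL_{\xi_a}\eta=\cL_{[v,\xi_a]}\eta=0$ for $v\in\cD$, since $\cL_w\eta$ is $L$-linear in $w$. Thus every $\eta_{i,\alpha}$ is basic.

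Let $\cC_j$ be the $L$-span of $d_VL_j$. By \eqref{LdV}, $\cC_{j+1}$ is spanned by $\cC_j$ and its Lie derivatives along $L\Delta=L\cD\oplus\bigoplus L\xi_a$. By induction, the $\eta_{i,\alpha}$ with $|\alpha|\le j$ span $\cC_j$. The annihilator of $\cD$ is $L\cH\oplus\bigcup_j\cC_j$, so it is spanned by basic forms. Now apply Lemma~\ref{constants}.

(ii) For $\eta\in\cB$ and $v\in\cD$ we have $\iota_vd\eta=0$, so $d\eta\in L\otimes\Lambda^2_F\cB$. Its coefficients lie in $F$ because $\cL_vd\eta=0$. The second inclusion follows, since $L\cH=L\cD^\perp$ generates a $d$-stable ideal.

(iii) Let $U_j$ be spanned by the classes of the $\eta_{i,\alpha}$ with $|\alpha|\le j$. Its dimension is at most $\dim_L\cC_j=\trdeg(L_j|\Kb)$. As $de_i\in\cB_0$, the space $U_0$ is the image of $\cH$. For $|\alpha|\le j$, the form $\eta_{i,\alpha}$ is defined over $L_{j+1}$, so its differential lies in $\Lambda^2(L\Omega_K\oplus\cC_{j+1})$. By (ii) it lies in the second exterior power of the $F$-span of $\cH$ and the $\eta_{i',\beta}$ with $|\beta|\le j+1$.
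\end{proof}

The differential induced on $\Lambda(\cB/\cB_0)$ is $F$-linear and has square zero. Therefore
\[
\fg:=(\cB/\cB_0)^*,\qquad \eta([x,y]):=d\eta(x,y),
\]
is a linearly compact Lie algebra over $F$. By (ii), the annihilator $\fh$ of $\cH$ is an open subalgebra.

\begin{proposition}\label{dichotomy}
Suppose that $C(\Kb,D)=C$ and $\trdeg(L_j|\Kb)=O(j^\tau)$, and that \eqref{S} is tangent to no foliation of codimension $c$ with $1\le c\le\tau$. Then there are a finite-dimensional primitive pair $(\fa,\fp)$ over $C$, of codimension at most $q$, and a flat $\fa$-valued form $\omega$ over $\Kb$ such that
\begin{equation}\label{homog}
\omega(D)\in\Kb\otimes\fp,\qquad\omega(\delta)\notin\Kb\otimes\fp\quad\text{for some }\delta\in\Delta .
\end{equation}
If $\fg$ is solvable, then $\fa$ can be taken solvable.
\end{proposition}

\begin{proof}
Here $K_0=C$, so $\cB_0$ injects into $\Omega_{L/\Kb}$ and $\cH\cap\cB_0=0$. Thus $\fh$ has codimension $r$. Choose a maximal proper subalgebra $\mathfrak m\supseteq\fh$ of $\fg$, of codimension $c$, and a basis $\beta_1,\dots,\beta_c\in\cH$ of its annihilator. By Lemma~\ref{basic}(iii) and induction, $\mathfrak m_j$ contains the annihilator of $U_j$. Hence $\dim\fg/\mathfrak m_j=O(j^\tau)$.

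We shall apply Lemma~\ref{special} with $(P,Q,Q_0)=(F,\Kb,C)$. Express $\beta_1,\dots,\beta_c$ in a basis of $\cD^\perp$, and put in $A$ the coefficients and the inverse of a nonzero $c\times c$ minor. Then $s\beta_1,\dots,s\beta_c$ are linearly independent elements of $\cD^\perp$. By enlarging $A_0$ we can make $s$ kill any finite number of forms of $\cB_0$.

Since $\mathfrak m$ is a subalgebra, $d\beta_1,\dots,d\beta_c$ lie in the ideal generated by $\beta_1,\dots,\beta_c$ and $\cB_0$. Specialising these relations shows that $s\beta_1,\dots,s\beta_c$ define a foliation of codimension $c$ containing $D$. So $c>\tau$. By Theorem~\ref{cartan}, $\fg/\mathfrak m_\infty$ has finite dimension.

Extend $\beta_1,\dots,\beta_c$ to forms $\beta_1,\dots,\beta_b\in\cB$ whose classes are a basis of the annihilator of $\mathfrak m_\infty$. Then
\[
d\beta_l\equiv\sum_{i<j}c_{ij}^l\,\beta_i\wedge\beta_j\pmod{\cB_0\wedge\cB},
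\]
where the $c_{ij}^l\in F$ are the structure constants of $\fg/\mathfrak m_\infty$. Specialise again, with the $c^l_{ij}$ in $A_0$. The $s(c^l_{ij})$ define a Lie algebra over $C$ with a basis $a_1,\dots,a_b$, in which $a_{c+1},\dots,a_b$ span a subalgebra. It is solvable if $\fg$ is. The form $\sum a_i\,s\beta_i$ is flat. Modulo the subalgebra, it kills $D$ and maps $\Kb\Delta$ onto the quotient. It remains to enlarge the subalgebra to a maximal one and to divide by the largest ideal that this contains.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}
Suppose that $e$ is a first integral of type at most $\tau$ and that (i) fails. If $C(\Kb,D)\ne C$, there is an algebraic first integral and (ii) is trivial. Otherwise apply Lemma~\ref{copies} to $T=\{e\}$. The $e_i$ are copies of $e$, so $\trdeg(L_j|\Kb)=O(j^\tau)$. Propositions~\ref{dichotomy} and~\ref{finite-prim} give a flat form $\omega$ with values in $\fa\subseteq\gl_m$, where $m\le\nu(q)$, and a group $P$. By maximality, $\fa\cap\Lie P=\fp$.

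The form $\omega$ is defined over a finite extension $\widetilde K$. Let $Z$ be a fundamental matrix, and consider the coordinates of its image in $P\backslash\GL_m$, in an affine chart defined over $C$. The differential of the quotient map at $Z$ has kernel $(\Lie P)Z$. So $v\in K\Delta$ kills all these coordinates if and only if $\omega(v)\in\Kb\otimes\Lie P$. By \eqref{homog}, one of the coordinates is a first integral, and (ii) holds.

Conversely, a first integral as in (ii) has type zero. Given a foliation $\cD$ as in (i), choose $c$ elements of $\Delta$ spanning a complement of $\cD$, and adjoin to $\Kb$ a differential indeterminate $z$ for them. The equations $\cD z=0$ define the other derivatives of $z$, and they are compatible because $\cD$ is closed under brackets. Then $z$ is a first integral of type $c$. The optimality of $\nu(q)$ is proved in Section~\ref{sharp-order}.\qed

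\section{First integrals of type zero}\label{sec-zero}

We now assume that $e_1,\dots,e_r$ have type zero, so that $\Omega_L$, $\cB$ and $\fg$ have finite dimension. We want all the first integrals of $\cD$, so we can no longer reduce to $K_0=C$, and it is not enough to work modulo $\cB_0$.

\begin{lemma}\label{flat}
There are an embedding $\fg\subseteq\gl_N(F)$ and a flat matrix $\omega$ with entries in $\cB$ whose class modulo $\cB_0$ is the canonical element of $\fg\otimes(\cB/\cB_0)$.
\end{lemma}

\begin{proof}
We first construct a retraction $\pi\colon\Lambda\cB\to\Lambda\cB_0$ of differential graded algebras. Let $t_1,\dots,t_a$ be a transcendence basis of $F$ over $C$, and extend $dt_1,\dots,dt_a$ to a basis $(\beta_l)$ of $\cB$. Map the identities $d\beta_l=\sum c^l_{ij}\beta_i\wedge\beta_j$, where $c^l_{ij}\in F$, into $\Omega^\bullet_{L/k}$. They lift to $\Omega^\bullet_{A/A_0}$ for a finitely generated $C$-algebra $A_0\subseteq k$ and a finitely generated $F$-algebra $A\supseteq A_0$, with $dt_i$ lifted to $dt_i$. Lemma~\ref{special}, with $(P,Q,Q_0)=(k,F,C)$, gives an $F$-linear homomorphism $s\colon\Omega^\bullet_{A/A_0}\to\Omega^\bullet_{F/C}$ commuting with $d$. Put $\pi(\beta_l):=s\beta_l$.

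Let $\theta$ be a column whose entries are a basis of $\cB':=\cB\cap\ker\pi$. The dual basis identifies $\fg$ with $F^m$, equipped with a bracket $\mu$. Since $\pi$ commutes with $d$, the entries of $d\theta$ have no component in $\Lambda^2\cB_0$. Thus
\begin{equation}\label{structure}
d\theta=\tfrac12\mu(\theta,\theta)+\gamma\wedge\theta,\qquad\gamma\in\mathrm M_m(\cB_0).
\end{equation}
The components of $d^2\theta=0$ in $\Lambda^2\cB_0\otimes\cB'$ and in $\cB_0\otimes\Lambda^2\cB'$ give
\[
d\gamma=\gamma\wedge\gamma,\qquad d\mu=\gamma\cdot\mu ,
\]
where $(X\cdot\mu)(x,y)=X\mu(x,y)-\mu(Xx,y)-\mu(x,Xy)$.

Let $W$ be a fundamental matrix for $\gamma$ in a Picard-Vessiot extension of $F$, taken with respect to the $\partial/\partial t_i$. By the second equation, the bracket $\mu_0(x,y):=W^{-1}\mu(Wx,Wy)$ has coefficients in $C$. Since $\mu$ and $\mu_0$ are isomorphic over an extension of the algebraically closed field $F$, they are isomorphic over $F$. We may therefore choose $\theta$ so that $\mu=\mu_0$, that is, $\fg=F\otimes\fg_0$ for a Lie algebra $\fg_0$ over $C$.

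For this choice $\gamma\cdot\mu=0$, so $\gamma$ takes values in $\Der\fg_0$. By \eqref{structure}, $\theta+\gamma$ is a flat form with values in $\fg_0\rtimes\Der\fg_0$. By Ado's theorem this algebra embeds in some $\gl_N(C)$. Let $\omega$ be the image of $\theta+\gamma$.
\end{proof}

We next bring this structure down to $\Kb$. When $K_0=C$, the result is an algebraic form of a transversely homogeneous structure \cite{Blu79}. In general the isotropy algebra varies with the algebraic first integrals.

\begin{proposition}\label{descent}
There are a flat matrix $\omega'\in\mathrm M_N(\Omega_{\Kb})$ and a Lie subalgebra $\fh'\subseteq\gl_N(K_0)$ such that
\begin{equation}\label{criterion}
\cD=\{v\in\Kb\Delta: vK_0=0\ \text{ and }\ \omega'(v)\in\Kb\otimes_{K_0}\fh'\}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\omega$ from Lemma~\ref{flat}. Choose a basis $(h_i)$ of $\gl_N(F)$ whose first $l$ elements are a basis of $\fh$, and write $\omega=\sum h_i\beta_i$. The classes of the $\beta_i$ with $i>l$ span the annihilator of $\fh$ in $\cB/\cB_0$, which is the image of $\cH$. Hence
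\[
L\cD^\perp+\sum_jL\,dt_j=\sum_{i>l}L\beta_i+\sum_jL\,dt_j .
\]
This equality amounts to finitely many linear identities. Specialise them, together with $d\omega=\omega\wedge\omega$, by Lemma~\ref{special} with $(P,Q,Q_0)=(F,\Kb,K_0)$. We put in $A_0$ the $t_j$, the entries of the $h_i$, the inverse of the determinant of the basis $(h_i)$, and the structure constants of $\fh$.

Then $\omega':=s\omega$ is flat, the $sh_i$ form a basis of $\gl_N(K_0)$, and the first $l$ of them span a subalgebra $\fh'$. Since $st_j\in K_0$ and $dK_0\subseteq\cD^\perp$, we get
\[
\cD^\perp=\sum_{i>l}\Kb\,s\beta_i+\Kb\,dK_0 .
\]
This is \eqref{criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Apply Lemma~\ref{copies} to the given first integrals. This can only increase $r$, so it suffices to find $r$ independent elements of the form \eqref{logform} killed by $\cD$. Take $\omega'$ and $\fh'$ from Proposition~\ref{descent}, and a fundamental matrix $Z\in\GL_N(K_\infty)$ for $\omega'$.

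Let $H$ be the hull of $\fh'$ over $K_0$. The connected commutative group $J:=H/[H,H]$ is isomorphic to $\mathbb G_m^a\times\mathbb G_a^b$. Hence the $J$-torsor
\[
[H,H]\backslash\GL_N\longrightarrow H\backslash\GL_N
\]
is locally trivial in the Zariski topology. On an $H$-stable open set defined over $K_0$ and containing $Z$, we thus have an $H$-equivariant morphism $(\chi,\psi)$ to $\mathbb G_m^a\times\mathbb G_a^b$, and functions $\varphi_i$ that come from \'etale coordinates on $H\backslash\GL_N$.

By \eqref{hull}, $\fh'$ is the inverse image of a subspace of $\Lie J=K_0^a\times K_0^b$. Let $(c_{ij},c'_{ij})$ be the coefficients of linear equations for this subspace. At a point $X$, the forms $d\varphi_i$, taken relative to $K_0$, have common kernel $(\Lie H)X$. By equivariance, these forms together with the forms
\[
\sum_jc_{ij}\frac{d\chi_j}{\chi_j}+\sum_jc'_{ij}\,d\psi_j
\]
have common kernel $\fh'X$.

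Now consider the following elements of $K_\infty$: a transcendence basis of $K_0$ over $C$, the elements $\varphi_i(Z)$, and the elements
\[
\sum_jc'_{ij}\psi_j(Z)+\sum_jc_{ij}\log\chi_j(Z).
\]
If $v\in K_\infty\Delta$ kills $K_0$, then $v(f(Z))=df_Z(\omega'(v)Z)$ for each function $f$ defined over $K_0$. So $v$ kills all the listed elements if and only if $vK_0=0$ and $\omega'(v)\in K_\infty\otimes\fh'$. By \eqref{criterion}, this means $v\in K_\infty\cD$. Therefore all of them are killed by $\cD$, and $r$ of them are independent.

The coefficients of $\omega'$ and the finitely many elements of $K_0$ used above lie in a finite extension $\widetilde K$ of $K$. The space $\widetilde K+\sum\widetilde KZ_{ij}$ is $\Delta$-stable and has finite dimension over $K$, so it lies in a Picard-Vessiot extension $E$ of $K$. All the listed elements then have the form \eqref{logform}. The need for logarithms is shown in Section~\ref{sharp-log}.\qed

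\subsection{Singer's theorem for quadrature extensions}\label{sec-singer}
We call a $\Delta$-field extension $M$ of $K$ a \emph{quadrature extension} if $\cC_M$ is spanned by forms $\eta_1,\dots,\eta_m$ such that each $d\eta_j$ lies in the ideal generated by $\eta_1,\dots,\eta_{j-1}$. This is the classical condition, going back to Lie, under which a Pfaffian system is integrable by quadratures. It is preserved by algebraic extensions and by finite composita.

It is also preserved by the following step. Let $M'=MQ$ be a $\Delta$-field extension of $M$, where $Q$ is finitely generated over $C$ and $\Omega_{Q/C}$ is spanned by closed forms $\phi$ with $\phi(\delta)\in M$ for all $\delta\in\Delta$. The forms $\phi-\sum\phi(\delta_i)\,dy_i$ and $\cC_M$ together span $\cC_{M'}$. The differential of each new form is defined over $M$ and vanishes on $\Delta\times\Delta$, so it lies in the ideal generated by $\cC_M$.

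The forms $\phi=dt$ and $\phi=dt/t$ give integrals and exponentials of integrals, so Liouvillian extensions are quadrature extensions. The invariant forms on an abelian variety give abelian functions. A nonzero rational form on a curve gives the inverse of an abelian integral. For instance, $(1+1/t)\,dt$ gives Lambert's function.

\begin{lemma}\label{solvable}
If $L$ is contained in a quadrature extension $M$, then $\fg$ is solvable.
\end{lemma}

\begin{proof}
Put $F':=C(M,\cD)$ and $V:=F'\otimes_F(\cB/\cB_0)$. Let $I_j\subseteq\Omega^\bullet_M$ be the ideal generated by $dF'$ and $\eta_1,\dots,\eta_j$. It is stable under $d$, and under $\iota_v$ and $\cL_v$ for $v\in\cD$. Let $W_j$ be the kernel of $V\to\Omega^\bullet_M/I_j$. By Lemma~\ref{constants}, a basis of $V/W_j$ stays linearly independent over $M$. Hence $\Lambda^2(V/W_j)$ injects into $\Omega^\bullet_M/I_j$.

The fields $L$ and $F'$ are linearly disjoint over $F$, so $I_0\cap M\Omega_L=M\cB_0$ and $W_0=0$. The ideal $I_m$ contains $\cC_M$ and the $de_i$. It therefore contains every $1$-form annihilating $\cD$, and $W_m=V$.

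Let $\lambda\in F'\cB$ represent an element of $W_j$, where $j\geq1$. Write $\lambda\equiv a\eta_j$ modulo $I_{j-1}$, taking $a=0$ if $\eta_j\in I_{j-1}$. For $v\in\cD$ we have $\cL_v\lambda=0$ and $\cL_v\eta_j=\iota_vd\eta_j\in I_{j-1}$, whence $va=0$. So $a\in F'$ and $d\lambda\in I_{j-1}$. Thus $d\lambda$ vanishes in $\Lambda^2(V/W_{j-1})$. In $F'\otimes\fg$ this says that $[W_{j-1}^\perp,W_{j-1}^\perp]\subseteq W_j^\perp$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $C(\Kb,D)\ne C$, the minimal polynomial of an algebraic first integral has a coefficient that is a first integral in $K$, and we are done. Otherwise apply Lemma~\ref{copies} to the given first integral, in the algebraic closure of the given extension. The field $L$ lies in a quadrature extension, so it has finite transcendence degree over $K$, and $\fg$ is solvable.

Proposition~\ref{dichotomy} with $\tau=0$ and Proposition~\ref{finite-prim} give a flat matrix $\left(\begin{smallmatrix}\alpha&\beta\\0&0\end{smallmatrix}\right)$ over a finite extension $\widetilde K$, with $\beta\ne0$ and $\beta(D)=0$. Flatness means that
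\[
d\alpha=0,\qquad d\beta=\alpha\wedge\beta .
\]
So $e=\int\exp(-\int\alpha)\,\beta$ is a Liouvillian first integral, and it satisfies \eqref{singerform}. If $q=1$, then $\beta/h$ is defined over $K$ for some $h\in\widetilde K^*$. Replacing $\beta$ by $\beta/h$, and $\alpha$ by the average of the conjugates of $\alpha-dh/h$, we get $\widetilde K=K$.
\end{proof}

\section{Sharpness of the results}\label{sec-sharp}

Both examples below require control of the first integrals in all Picard-Vessiot extensions. The next proposition provides it. Its use of the hull is similar to the approach to Ax-Schanuel theorems in \cite{BCFN21}.

\begin{proposition}\label{rigid}
Assume that $C(\Kb,D)=C$. Let $E$ be a Picard-Vessiot extension of $\Kb$ with group $G$, and suppose that $F:=C(E,D)$ contains at most $\rho$ independent elements. If $\det(a_ig_j)\ne0$ for some $g_1,\dots,g_\rho\in F$ and $a_1,\dots,a_\rho\in\Lie\,[G,G]$, then $\trdeg(F|C)=\rho$.
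\end{proposition}

\begin{proof}
The group $G$ is connected. The field $F$ is linearly disjoint from $\Kb$ over $C$, so it is finitely generated over $C$. The rational action of $G$ on $E$ commutes with $D$ and restricts to $F$, with $F^G=C$. By the theorems of Weil and Rosenlicht \cite[Theorems 1 and 2]{Ros56}, $F$ is the function field of a homogeneous space $G/H$.

Let $N$ be the kernel of the map $\Omega_{F/C}\to E\Omega_K$, $df\mapsto d_Hf$. The forms $d_Hf$ are killed by $\cL_D$. By Lemma~\ref{constants}, $E\otimes_F(\Omega_{F/C}/N)$ injects into $E\Omega_K$, so $N$ has codimension at most $\rho$. For $\eta\in N$ the form $d\eta$ vanishes on $\Delta\times\Delta$, and hence it vanishes in $\Lambda^2(\Omega_{F/C}/N)$.

Thus $N$ defines a $G$-invariant integrable distribution on $G/H$. It corresponds to a subalgebra $\mathfrak s\supseteq\Lie H$, normalised by $H$, with $\dim\mathfrak s/\Lie H\le\rho$. Let $S$ be the hull of $\mathfrak s$. A rational function $f$ on $G/SH$ has $df\in N$, so it is a $\Delta$-constant and lies in $C$. Hence $S=G$, and \eqref{hull} gives $\mathfrak s\supseteq\Lie(H[G,G])$. By hypothesis, the orbits of $[G,G]$ in $G/H$ have dimension at least $\rho$. So this inclusion is an equality, and $\dim\mathfrak s/\Lie H=\rho$. In particular $\mathfrak s$ is algebraic, and therefore equals $\Lie G$.
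\end{proof}

\subsection{The order in Theorem \ref{thmA} cannot be lowered}\label{sharp-order}
Let $k=\mathbb C$. We first need a way to add variables without adding first integrals.

\begin{lemma}\label{abel}
The system $x'=1$, $z'=g(x,z)$, where $g=z^2/x+z^3/(x-1)$, has no first integral of type zero.
\end{lemma}

\begin{proof}
Suppose it has one. The argument of Section~\ref{proofA}, with $P$ a Borel subgroup of $\GL_2$, gives a first integral $e$ on which the Galois group over some finite extension $\widetilde K$ acts by M\"obius transformations. (This includes the case of an algebraic first integral.) Its Schwarzian derivative $R$ with respect to $z$ then lies in $\widetilde K$. From $e_x+ge_z=0$ we get
\[
R_x+gR_z+2g_zR+g_{zzz}=0 .
\]
Averaging over conjugates gives a solution in $\mathbb C(x,z)$. Expand it at $z=0$ as $\sum R_j(x)z^j$. Then
\[
R_j'+\frac{j+3}{x}R_{j-1}+\frac{j+4}{x-1}R_{j-2}=
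\begin{cases}-6/(x-1)&\text{if }j=0,\\0&\text{if }j\neq0.\end{cases}
\]
The derivative of a rational function has no residues. So the equation for $j=0$ shows that $R_l\neq0$ for some $l<0$. Take $l$ least. Then $R_l$ is constant, and the residue at $x=0$ of the equation for $j=l+1$ gives $l=-4$. Hence $R_{-3}$ is constant too. The residue at $x=1$ of the equation for $j=-2$ now gives $R_{-4}=0$, a contradiction.
\end{proof}

Fix $q\ge1$, and consider the following semisimple groups $G$ with homogeneous spaces $X$:
\begin{enumerate}[(a)]
\item $\mathrm{SL}_{q+1}$ acting on $\mathbb P^q$;
\item $\mathrm{SO}_{q+2}$ acting on a quadric of dimension $q$, if $q\ge5$;
\item $F_4,E_6,E_7,E_8$ acting on flag varieties of dimension $15,16,27,57$;
\item $E_8\times E_8$ acting on $E_8$, of dimension $248$.
\end{enumerate}
Each $X$ is rational by the Bruhat decomposition, and each simple factor of $G$ is transitive on $X$. By \eqref{list}, we can choose the pair so that $c:=\dim X\le q$ and the least dimension of a faithful representation of $\Lie G$ is $\nu(q)$.

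There is a Picard-Vessiot extension $M=\mathbb C(x)(\Phi)$ of $\mathbb C(x)$ with group $G$, where $\Phi\in G(M)$ and $A:=\Phi'\Phi^{-1}\in\mathbb C(x)\otimes\Lie G$; see \cite{MS96} and \cite[Corollary 1.32]{vdPS03}. In rational coordinates on $X$, the equations
\[
x'=1,\qquad\xi'=A(x)\cdot\xi\quad(\xi\in X),\qquad z_i'=g(x,z_i)\quad(1\le i\le q-c)
\]
form an autonomous system in $q+1$ variables. The coordinates of $u:=\Phi^{-1}\xi$ are $c$ independent first integrals in $KM$. The Galois group of $\Kb M$ over $\Kb$ is $G$, and it acts on $\mathbb C(u)\cong\mathbb C(X)$ through its action on $X$.

Let $e$ be any first integral of type zero. The derivations $D-g(x,z_i)\partial_{z_i}$ and $\partial_{z_i}$ commute, and they make $K\langle e\rangle$ a differential extension of $\mathbb C(x,z_i)$ of finite transcendence degree. Lemma~\ref{abel} gives $\partial_{z_i}e=0$ for all $i$. So there are at most $c$ independent first integrals of type zero. Also, an element of $C(K,D)$ lies in $C(M(u),D)=\mathbb C(u)$ and is $G$-invariant. Hence $C(K,D)=\mathbb C$, and so $C(\Kb,D)=\mathbb C$.

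Now let $E_1$ be the Picard-Vessiot extension of $\Kb$ for a system of order $m$, and suppose that it contains a first integral $e$. Let $\Gamma$ be the Galois group of $E:=E_1M$ over $\Kb$. Since $G$ is semisimple, $[\Gamma,\Gamma]$ maps onto $G$. By Proposition~\ref{rigid} with $\rho=c$, the element $e$ is algebraic over $\mathbb C(u)$.

The Lie algebra of $\mathscr G(E|E_1)$ kills $e$ and maps onto an ideal of $\Lie G$. A nonzero ideal spans all derivations of $\mathbb C(u)$, so it cannot kill a nonconstant algebraic function of $u$. The ideal is therefore zero, and $\Lie G$ is a quotient of $\Lie\mathscr G(E_1|\Kb)\subseteq\gl_m$. By Levi's theorem $\Lie G$ embeds in $\gl_m$, whence $m\geq\nu(q)$. Taking $\tau=0$, we obtain the last assertion of Theorem~\ref{thmA}.

\subsection{The logarithms in Theorem \ref{thmB} cannot be omitted}\label{sharp-log}
Let $K=\mathbb C(x,w,y,t)$, and consider the system
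\begin{equation}\label{logsys}
x'=1,\qquad w'=x-w^2,\qquad y'=twy,\qquad t'=0 .
\end{equation}
Its first two equations are the Riccati system used in \cite[Section 5.1]{KSS26}. Let $a_1,a_2$ be solutions of the Airy equation $a''=xa$ with Wronskian $1$, and put $p_i:=a_iw-a_i'$. Then $Dp_i=-wp_i$ and $\partial_w(p_2/p_1)=p_1^{-2}$. Hence
\[
t,\qquad u:=p_2/p_1,\qquad\log y+t\log p_1
\]
are independent first integrals of type zero. We claim that no Picard-Vessiot extension of $K$ contains three independent first integrals. Suppose that $E=K(Z)$ does, where $Z$ is a fundamental matrix. We may assume that $a_1,a_2\in E$.

\medskip\noindent\textbf{The variable $t$ as a constant.}
Put $\Delta':=\{\partial_x,\partial_w,\partial_y\}$, $C':=C(K_\infty,\Delta')$ and $K':=C'(x,w,y)$. The field $C'$ is algebraically closed, contains $t$, and is stable under $\partial_t$. The first three equations of \eqref{logsys} are an autonomous system over $C'$ with $q=2$. The Airy equation has Galois group $\mathrm{SL}_2$ over $C'(x)$, and hence over $\overline{K'}$. This group acts in the standard way on $(p_1,p_2)$.

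Let $f\in C(K',D)$, and expand $f=\sum f_jy^j$ with $f_j\in C'(x,w)$. Then $Df_j=-jtwf_j$. If $f_j\ne0$ has degree $l$ in $w$, then $Df_j/f_j=-lw+O(1)$ at $w=\infty$. So $jt=l$, which forces $j=0$. Thus $f$ lies in $C'(x,w)\subseteq C'(x,a_i,a_i')(u)$. The $D$-constants of the last field are $C'(u)$, and $f$ is $\mathrm{SL}_2$-invariant. So $f\in C'$, and $C(\overline{K'},D)=C'$.

\medskip\noindent\textbf{A power of $y^{1/t}$ lies in $\overline{K'}E$.}
The field $E':=\overline{K'}(Z)$ is a Picard-Vessiot extension of $\overline{K'}$ for $\Delta'$, and it contains two first integrals independent for $\Delta'$. Let $z:=\exp(t^{-1}\log y)\in K_\infty$. Then $Dz=wz$, so $zp_1$ and $zp_2$ are first integrals in the Picard-Vessiot extension $E'(z)$. The derived subgroup of its Galois group fixes $z$ and maps onto $\mathrm{SL}_2$. So Proposition~\ref{rigid} applies with $\rho=2$ and $g_i=zp_i$. It shows that $zp_1$, and hence $z$, is algebraic over $E'$. As $\mathscr G(E'(z)|E')$ is then a finite subgroup of $\mathbb G_m$, we have $\zeta:=z^m\in E'$ for some $m\geq1$.

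\medskip\noindent\textbf{The contradiction.}
The element $\zeta$ spans a $\Delta'$-stable line, so it lies in the Picard-Vessiot ring $\overline{K'}[Z,1/\det Z]$. Since $Z$ also satisfies a linear equation in $\partial_t$ over $K$, the elements $\partial_t^j\zeta$, $j\geq0$, span a finite-dimensional $\overline{K'}$-space. But $\partial_t^j\zeta/\zeta$ is a polynomial of degree exactly $j$ in $\log y$ over $\mathbb C(t)$, and $\log y$ is transcendental over $\overline{K'}$. This proves the claim and completes the proof of Theorem~\ref{thmB}.

\begin{thebibliography}{ACPW25}

\bibitem[ABC26]{ABC26} A. Arenas Tirado, D. Bl\'azquez-Sanz and G. Casale, \emph{Algebraic integrability and minimality of Lie equations for transitive, finite-dimensional, non-commutative Lie pseudogroups}, arXiv:2602.19885.

\bibitem[ACPW25]{ACPW25} W. Aziz, C. Christopher, C. Pantazi and S. Walcher, \emph{Liouvillian integrability of vector fields in higher dimensions}, arXiv:2512.15522.

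\bibitem[BC17]{BC17} D. Bl\'azquez-Sanz and G. Casale, \emph{Parallelisms \& Lie connections}, SIGMA \textbf{13} (2017), 086.

\bibitem[BCFN21]{BCFN21} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem[Blu79]{Blu79} R. A. Blumenthal, \emph{Transversely homogeneous foliations}, Ann. Inst. Fourier \textbf{29} (1979), no. 4, 143--158.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem[Cas06]{Cas06} G. Casale, \emph{Feuilletages singuliers de codimension un, groupo\"ide de Galois et int\'egrales premi\`eres}, Ann. Inst. Fourier \textbf{56} (2006), 735--779.

\bibitem[Cas09a]{Cas09a} G. Casale, \emph{Une preuve galoisienne de l'irr\'eductibilit\'e au sens de Nishioka-Umemura de la premi\`ere \'equation de Painlev\'e}, Ast\'erisque \textbf{323} (2009), 83--100.

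\bibitem[Cas09b]{Cas09b} G. Casale, \emph{Morales-Ramis theorems via Malgrange pseudogroup}, Ann. Inst. Fourier \textbf{59} (2009), 2593--2610.

\bibitem[Cas11]{Cas11} G. Casale, \emph{Liouvillian first integrals of differential equations}, Banach Center Publ. \textbf{94} (2011), 153--161.

\bibitem[Gui70]{Gui70} V. Guillemin, \emph{Infinite dimensional primitive Lie algebras}, J. Differential Geom. \textbf{4} (1970), 257--282.

\bibitem[Kol73]{Kol73} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[KSS26]{KSS26} P. Kumbhakar, C. Sahu and V. R. Srinivasan, \emph{Liouvillian first integrals of differential equations: A Galoisian approach}, arXiv:2610.08623.

\bibitem[Mal01]{Mal01} B. Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage}, Monogr. Enseign. Math. \textbf{38} (2001), 465--501.

\bibitem[MS96]{MS96} C. Mitschi and M. F. Singer, \emph{Connected linear groups as differential Galois groups}, J. Algebra \textbf{184} (1996), 333--361.

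\bibitem[Mol88]{Mol88} P. Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.

\bibitem[PS83]{PS83} M. J. Prelle and M. F. Singer, \emph{Elementary first integrals of differential equations}, Trans. Amer. Math. Soc. \textbf{279} (1983), 215--229.

\bibitem[vdPS03]{vdPS03} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Ros56]{Ros56} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Sin92]{Sin92} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 673--688.

\bibitem[Ume96]{Ume96} H. Umemura, \emph{Differential Galois theory of infinite dimension}, Nagoya Math. J. \textbf{144} (1996), 59--135.

\end{thebibliography}
\end{document}
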